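# Optimal Coherent Control of Surface Plasmon Amplification by Stimulated Emission of Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a coherent drive can improve a three-level spaser in semiclassical theory. Under strong dephasing, no continuous drive of any amplitude or detuning lowers the threshold appreciably. A train of $\pi$-pulse pairs lowers it by a factor that grows without bound with the cooperativity and the lifetime of the third level. In the bad-cavity regime this threshold is asymptotically the lowest that any waveform can reach. The same train increases the slope of the spasing curve by up to 50% and approaches a ceiling on the plasmon number that holds for every drive.

---

A spaser generates coherent surface plasmons (SPs) in a volume far below the diffraction limit [1,2]. The price of this confinement is a femtosecond mode lifetime, which leads to high thresholds and small plasmon numbers [3].

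Dorfman *et al.* [4] addressed both problems by driving the upper transition of a three-level gain medium with a resonant continuous field. They found a twofold reduction of the threshold at zero dephasing and a tenfold increase of the plasmon number. Kumarapperuma *et al.* [5] derived an approximate analytical spasing curve for optimizing this device, and Refs. [6,7] used transient coherence to enhance plasmon pulses. Related continuous schemes, based on inversionless or two-photon gain, are known in laser physics [8]. To our knowledge, the best threshold and output over all drive waveforms have not been determined.

In this Letter, we keep the emitters, the pump and the plasmon mode of Ref. [4] and optimize the drive. We bound the performance of all continuous drives, give a pulse sequence that exceeds these bounds, and prove matching limits for arbitrary waveforms. The sequence combines two known ideas: the transfer of stored population to a lasing level [9], and the shelving of optical coherence by a pair of pulses [10]. Switching a drive to release a giant laser pulse was proposed in Ref. [11].

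The gain medium consists of $N_p$ emitters pumped incoherently from $|1\rangle$ to $|3\rangle$ at the rate $g$. The transition $|2\rangle\to|1\rangle$ couples to an SP mode with amplitude $a$ and plasmon number $N_n=|a|^2$. With $\Omega_b=\tilde\Omega_b a$, the model of Ref. [4] reads

$$\mathscr H/\hbar=\Delta_a|3\rangle\langle3|-\big(\Omega_b|2\rangle\langle1|+\Omega_a|3\rangle\langle2|+\text{h.c.}\big),\tag{1}$$

$$\dot\rho=-\frac i\hbar[\mathscr H,\rho]+\mathcal L\rho,\qquad \dot a=-(\gamma_n+i\Delta_n)a+iN_p\tilde\Omega_b\rho_{21}.\tag{2}$$

We allow $\Omega_a$ and $\Delta_a$ to depend arbitrarily on time. The Lindblad term $\mathcal L$ contains the pump, the decays $\gamma_{21},\gamma_{31},\gamma_{32}$, and the dephasing $\gamma_{ph}$. With $\gamma_3=\gamma_{31}+\gamma_{32}$, the coherences decay at the rates

$$\Gamma_{21}=\gamma_{ph}+\tfrac{g+\gamma_{21}}2,\qquad \Gamma_{31}=\gamma_{ph}+\tfrac{g+\gamma_3}2,\qquad \Gamma_{32}=\gamma_{ph}+\tfrac{\gamma_{21}+\gamma_3}2 .$$

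We assume $0<\gamma_3<\gamma_{21}$, which includes the regime of Ref. [4], and define the collective rate $\Lambda=N_p\tilde\Omega_b^2/\gamma_n$. The threshold $g_{th}$ is the lowest pump rate at which a weak seed field fails to decay exponentially. All proofs are given in the Supplementary Information.

We first consider a continuous drive. For every amplitude and all detunings,

$$g_{th}\ge\frac{\gamma_{21}}{1+\eta\gamma_{21}},\qquad \eta=\frac{\Lambda}{8\gamma_{ph}^2}.\tag{3}$$

This covers instabilities at every frequency, including two-photon gain and self-pulsing. If $\eta g<1$, every single-frequency spasing state also obeys

$$N_n\le\frac{N_p}{2\gamma_n}\,\frac{g-\gamma_{21}+\eta g\gamma_{21}}{3-2\eta g}.\tag{4}$$

For strong dephasing, $\eta\to0$, the threshold cannot fall below $\gamma_{21}$. The strong-drive formula of Ref. [4], $N_n\simeq N_p(g-\gamma_{21})/6\gamma_n$, then becomes an upper bound. The reason is that a continuous drive must maintain the coherence $\rho_{32}$ against dephasing.

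A complete swap of the excited states leaves no such coherence behind. We therefore set $\Delta_a=\Delta_n=0$ and repeat the following cycle. Population accumulates in $|3\rangle$ for a storage time $T$. A short $\pi$ pulse moves it to $|2\rangle$, where it amplifies the SP field for a time $\tau$. A second $\pi$ pulse returns the remaining population and its optical coherence to $|3\rangle$.

Below threshold, the inversion during the window $\tau$ is at least

$$n_0=\frac{2g(1-l_0)}{g+\gamma_3}\,\frac{1-e^{-(g+\gamma_3)T}}{e^{\gamma_{21}\tau}-e^{-(g+\gamma_3)T}}-1,\qquad l_0=\frac{\gamma_{32}}{\gamma_{21}}+\frac{g\tau}{1-e^{-\gamma_{21}T}}.\tag{5}$$

Suppose $n_0>0$, and let $\lambda$ be the larger root of $(\lambda+\gamma_n)(\lambda+\Gamma_{21})=\gamma_n\Lambda n_0$. For a suitable relative phase of the two pulses, the device spases whenever

$$\lambda\tau>\Gamma_{31}T+\ln\!\Big(1+\frac{\lambda+\Gamma_{21}}{\lambda+\gamma_n}\Big).\tag{6}$$

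This condition involves no adiabatic approximation.

Our main result is that the cycle is asymptotically optimal. Define

$$g_*=\gamma_3+3\varepsilon+2\sqrt{2\varepsilon(\varepsilon+\gamma_3)},\qquad \varepsilon=\frac{\gamma_{21}\gamma_{ph}}{\Lambda}.\tag{7}$$

For $g_*\ll\gamma_{21},\gamma_{ph}$ and a bad cavity, $\Lambda,\gamma_{21}\ll\gamma_n$,

$$\inf_{\text{all drives}}g_{th}=g_*\,[1+o(1)],\tag{8}$$

and pulse pairs attain this value. In the range $\gamma_{ph}\ll\Lambda\ll\gamma_{ph}^2/\gamma_{21}$, they outperform every continuous drive by the factor $\gamma_{21}/g_*$. For a long-lived state $|3\rangle$ this factor is $(3-2\sqrt2)\Lambda/\gamma_{ph}$, which is proportional to the cooperativity.

The pulses also raise the output. For $\gamma_n\to\infty$ at fixed $\Lambda$ and a short period, the spasing curve has the closed form (S8). When $\Gamma_{21}/\Lambda\ll\tau/T\ll1$, the spasing state is stable and its time-averaged plasmon number tends to

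$$\langle N_n\rangle=\frac{N_p\,(g-\gamma_3)}{2\gamma_n\,(2+\gamma_{32}/\gamma_{21})}.\tag{9}$$

Conversely, for $g>\gamma_{31}$, every solution of Eq. (2) under every drive satisfies

$$\langle N_n\rangle\le\frac{N_p\,(g-\gamma_{31})}{4\gamma_n}.\tag{10}$$

This ceiling holds for any dephasing and coupling, and includes pulsed and chaotic operation. Equations (9) and (10) coincide for $\gamma_{32}=0$ and agree to leading order for $\gamma_{32}\ll\gamma_{21},\,g-\gamma_{31}$. The optimal slope is therefore $N_p/4\gamma_n$, compared with the strong-drive slope $N_p/6\gamma_n$ of Ref. [4].

Next we evaluate these formulas for the silver nanosphere of Ref. [4], with $\gamma_n=5.3\times10^{14}\,\mathrm{s^{-1}}$ and $N_p=6\times10^4$. We take $\tilde\Omega_b=4\times10^{12}\,\mathrm{s^{-1}}$ [12], so that $\Lambda=1.8\times10^{15}\,\mathrm{s^{-1}}$. Since $\Lambda>\gamma_n$, we use condition (6) rather than Eq. (8).

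The emitter rates used for this device are $(\gamma_{21},\gamma_{32},\gamma_{31})=(4,\,0.4,\,0.04)\times10^{12}\,\mathrm{s^{-1}}$ with $\gamma_{ph}=0$ [13]. The undriven threshold is then at least $4.4\times10^{12}\,\mathrm{s^{-1}}$. For $g=0.8\times10^{12}\,\mathrm{s^{-1}}$, $\tau=10$ fs and $T=1$ ps, we find $n_0=0.088$, and Eq. (6) reads $1.27>0.80$. The threshold thus falls more than fivefold. At $g=8\times10^{12}\,\mathrm{s^{-1}}$, the limit (9) gives 204 plasmons, the strong-drive formula gives 75, and the ceiling is 225.

As an example with strong dephasing, take $\gamma_{ph}=10^{13}\,\mathrm{s^{-1}}$ and $(\gamma_{21},\gamma_{32},\gamma_{31})=(10^{11},10^9,10^8)\,\mathrm{s^{-1}}$. By Eq. (3), every continuous drive needs $g>8.1\times10^{10}\,\mathrm{s^{-1}}$. For $g=9\times10^9\,\mathrm{s^{-1}}$, $\tau=0.2$ ps and $T=6$ ps, we find $n_0=0.31$, and Eq. (6) reads $66.5>60.4$. The pulses therefore beat the best continuous drive by at least a factor of nine.

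An experiment would require emitters with a long-lived state $|3\rangle$ and a phase-stable pulse train. We have treated the pulses as instantaneous. The instability (6) persists by continuity for sufficiently short finite pulses, but short dephasing times make this demanding. Like Ref. [4], we neglect spontaneous-emission noise. When $\gamma_{ph}T$ is large, as in the second example, noise would seed each burst and the phase would not carry over between cycles. Equation (8) concerns the onset of self-sustained oscillation. It does not constrain noise-seeded bursts or states that require a finite seed.

In summary, pairs of $\pi$ pulses overcome the limits that dephasing imposes on every continuously driven three-level spaser. They asymptotically reach the lowest threshold available to any waveform. When the decay $|3\rangle\to|2\rangle$ is slow, they also approach the largest possible plasmon number.

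## Supplementary Information

Write $x=\rho_{11}$, $y=\rho_{22}$, $z=\rho_{33}$, $v=(\rho_{21},\rho_{31})^T$, $e=(1,0)^T$ and $E=-i\Omega_b$. Let $P$ and $h$ be the excited-state blocks of $\rho$ and $\mathscr H/\hbar$, and let $P_{\rm o}$ be the off-diagonal part of $P$. Set $D=\mathrm{diag}(\gamma_{21},\gamma_3)$ and $K=\gamma_{ph}+(g+D)/2$. Equation (2) becomes

$$\dot E=-(\gamma_n+i\Delta_n)E+\gamma_n\Lambda\rho_{21},\qquad \dot v=-(K+ih)v+E(P-x)e,\tag{S1}$$

$$\dot P=-i[h,P]-(Eev^\dagger+\text{h.c.})+\mathrm{diag}(\gamma_{32}z,\,gx)-\tfrac12\{D,P\}-\gamma_{ph}P_{\rm o},\tag{S2}$$

$$\dot x=R-r,\qquad \dot N_n=-2\gamma_nN_n+N_pR,\tag{S3}$$

where $R=2\,\mathrm{Re}(E^*\rho_{21})$ and $r=gx-\gamma_{21}y-\gamma_{31}z$. For a weak seed, $x$ and $P$ in (S1) follow their zero-field equations. Angular brackets denote long-time averages, taken as upper limits where necessary.

### I. Continuous drives

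Let $x$ and $P$ be stationary, and let $(E,v)\propto e^{\lambda t}$ be nonzero with $\mathrm{Re}\,\lambda\ge0$. This describes both a nondecaying weak seed ($r=0$) and a single-frequency spasing state ($r=R\ge0$).

By (S1), $E=\zeta\rho_{21}$ with $\mathrm{Re}(1/\zeta)\ge1/\Lambda$, that is, $|\zeta|^2\le\Lambda\,\mathrm{Re}\,\zeta$. Multiplying the equation for $v$ by $v^\dagger$ gives

$$\gamma_{ph}|v|^2\le(y-x)\,\mathrm{Re}\,\zeta\,|\rho_{21}|^2+|\zeta\rho_{32}\rho_{21}\rho_{31}|.$$

If $x>y$, completing the square in $|\rho_{21}|$ yields

$$x-y\le\Lambda|\rho_{32}|^2/4\gamma_{ph}.\tag{S4}$$

Define $J=gx-\gamma_3z=r+\gamma_{21}y-\gamma_{32}z$. Stationarity of $\mathrm{Tr}\rho^2$ gives

$$r(y-x)+J(z-y)=2\sum_{i>j}\Gamma_{ij}|\rho_{ij}|^2\ge2\gamma_{ph}|\rho_{32}|^2.\tag{S5}$$

Together with $r\ge0$, this excludes $x=0$. If $z<y$, then $J>r$, so the left side is less than $r(z-x)$ and hence $z>x$. Thus $z\ge\min(x,y)$ in all cases.

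For $x>y$, Eq. (S5) now gives $2\gamma_{ph}|\rho_{32}|^2\le gx$. With (S4), we obtain $y,z\ge(1-\eta g)x$, which also holds when $x\le y$. Therefore

$$0\le r\le[g-\gamma_{21}(1-\eta g)]\,x,\qquad (3-2\eta g)\,x\le1.$$

Since $N_n=N_pr/2\gamma_n$, this proves Eqs. (3) and (4).

### II. Threshold with pulse pairs

Let $u$ be the population that occupies $|3\rangle$ during storage and $|2\rangle$ during the window. Let $l$ be the other excited population. Consider the periodic zero-field state, in which $P$ is diagonal.

We have $\dot l\le g$ in the window and $\dot l\le\gamma_{32}-\gamma_{21}l$ during storage. Periodicity gives $l\le l_0$. It follows that $\dot u\ge g(1-l_0)-(g+\gamma_3)u$ during storage, while $\dot u\ge-\gamma_{21}u$ in the window. Integrating over one period gives $u-x\ge2u-1\ge n_0$ throughout the window.

A pulse of phase $\varphi$ acts on the excited states as $i(e^{i\varphi}|3\rangle\langle2|+\text{h.c.})$. Give the two pulses the phases $0$ and $\pi+\vartheta$. The one-period propagator of $(E,\rho_{21},\rho_{31})$, starting at the beginning of storage, is

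$$M(\vartheta)=\mathrm{diag}(1,e^{-i\vartheta},e^{i\vartheta})\,M(0).$$

Write $M_{33}$ for the last diagonal element of $M(0)$. The coefficient of $e^{ik\vartheta}$ in $\mathrm{Tr}\,M(\vartheta)^k$ is $M_{33}^k$. If $r_M$ is the maximum over $\vartheta$ of the spectral radius, then $|M_{33}|^k\le3r_M^k$ for all $k$. Hence $r_M\ge|M_{33}|$.

During storage, $\rho_{31}$ decouples from the field. Thus $M_{33}=e^{-\Gamma_{31}T}c(\tau)$, where

$$\dot E=-\gamma_nE+\gamma_n\Lambda c,\qquad \dot c=-\Gamma_{21}c+(u-x)E,\qquad E(0)=0,\quad c(0)=1.$$

The off-diagonal coefficients are positive, so replacing $u-x$ by $n_0$ can only decrease $c$. The resulting solution is a sum of two positive exponentials, and keeping the leading one gives

$$c(\tau)\ge\frac{\lambda+\gamma_n}{2\lambda+\gamma_n+\Gamma_{21}}\,e^{\lambda\tau}.$$

Condition (6) therefore implies $r_M>1$.

To obtain the upper bound in Eq. (8), let $\theta=g_*/\min(\gamma_{21},\gamma_{ph})$ and define

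$$\Phi(g)=\max_{1/2\le\xi\le1}\frac{2\xi-1}{\xi}\,[g-(g+\gamma_3)\xi]=\big(\sqrt{2g}-\sqrt{g+\gamma_3}\big)_+^2.\tag{S6}$$

Then $\Phi(g_*)=\varepsilon$, and $\Phi(g)/g$ is nondecreasing.

Fix $\kappa>0$ and take $g=(1+\kappa)g_*$. Let $\xi_*=\sqrt{g/[2(g+\gamma_3)]}$ be the maximizer, and set $\nu=g/\xi_*-g-\gamma_3$, which is of order $g$. Choose $\gamma_{21}\tau=\nu T=\sqrt\theta$.

As $\theta\to0$, we have $l_0=O(\theta)$ and $n_0=2\xi_*-1+o(1)$. Since $\lambda\le\Lambda$, we also have $\lambda\ge\Lambda n_0/(1+\Lambda/\gamma_n)-\Gamma_{21}$. Using $(2\xi_*-1)\nu=\Phi(g)\ge(1+\kappa)\varepsilon$, we find

$$\lambda\tau/T\ge[1+\kappa-o(1)]\,\gamma_{ph}.$$

On the other side of Eq. (6), $\Gamma_{31}=[1+O(\theta)]\gamma_{ph}$ and $1/T=O(\sqrt\theta)\gamma_{ph}$, and the logarithm is at most $\ln2$. Hence Eq. (6) holds asymptotically for every $\kappa>0$.

### III. Spasing curve and stability

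Take $\vartheta=0$ and the bad-cavity limit $E=\Lambda\rho_{21}$. Let the period tend to zero at fixed $s=\tau/(\tau+T)$. Average the equations in the basis $u,l$ that follows the pulses. On the invariant set $\rho_{l1}=\rho_{lu}=0$, the mean emission rate $R=2s\Lambda|\rho_{u1}|^2$ and the populations obey

$$\begin{aligned}\dot R&=2s\Lambda\,(2u+l-1-n_s)\,R,\\ \dot u&=g(1-s)-\alpha_1u-\alpha_2l-R,\\ \dot l&=gs+\alpha_3u-\alpha_4l.\end{aligned}\tag{S7}$$

Here $n_s=[s\Gamma_{21}+(1-s)\Gamma_{31}]/s\Lambda$, and

$$\begin{aligned}\alpha_1&=(g+\gamma_3)(1-s)+\gamma_{21}s,&\alpha_2&=g(1-s)-\gamma_{32}s,\\ \alpha_3&=\gamma_{32}(1-s)-gs,&\alpha_4&=\gamma_{21}(1-s)+(g+\gamma_3)s.\end{aligned}$$

Whenever the resulting $R$ is positive, the spasing state is

$$u=\frac{\alpha_4(1+n_s)-gs}{2\alpha_4+\alpha_3},\quad l=1+n_s-2u,\quad \langle N_n\rangle=\frac{N_p}{2\gamma_n}\big[g(1-s)-\alpha_1u-\alpha_2l\big].\tag{S8}$$

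Letting $s,n_s\to0$ gives Eq. (9).

With $k=2s\Lambda R$, the characteristic polynomial of (S7) about this state is

$$\lambda^3+(\alpha_1+\alpha_4)\lambda^2+(\alpha_1\alpha_4+\alpha_2\alpha_3+2k)\lambda+k(2\alpha_4+\alpha_3).$$

The Routh–Hurwitz conditions hold because $|\alpha_2|<\alpha_1$, $|\alpha_3|<\alpha_4$ and $\alpha_3<2\alpha_1$.

The remaining perturbations $(\rho_{l1},\rho_{lu})$ decouple and evolve with the matrix

$$\begin{pmatrix}-s\Gamma_{31}-(1-s)[\Gamma_{21}+\Lambda(x-l)]&s\Lambda\rho_{u1}\\-\Lambda\rho_{u1}^*&-\Gamma_{32}\end{pmatrix}.$$

Its trace is negative and its determinant positive whenever $l\le x$. This holds near the limit (9), where $l/x\to\gamma_{32}/\gamma_{21}<1$. The state is thus exponentially stable up to the global phase. By the averaging theorem, it persists as a stable periodic state for sufficiently short periods.

### IV. Ceiling on the plasmon number

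We use the invariance of the spectrum of $\rho$ under Hamiltonian control [14], together with an auxiliary function for time averages [15]. By (S3), $2\gamma_n\langle N_n\rangle\le N_p\langle r\rangle$.

Let $\mu$ be the largest eigenvalue of $\rho$. Set $d=2\mu-1$, $g_\pm=g\pm\gamma_{31}$ and $w=\min(1,\,g_+d_+/g_-)$, where $d_+=\max(d,0)$. We claim that

$$r+w\dot\mu\le g_-/2.\tag{S9}$$

Since $w\dot\mu$ is the derivative of a bounded function, this implies Eq. (10).

If $\mu\le1/2$, then $w=0$ and $x\le1/2$, so $r\le gx-\gamma_{31}(1-x)\le g_-/2$.

If $\mu>1/2$, let $\psi$ be its eigenvector and $B_i=|\langle i|\psi\rangle|^2$. A jump $i\to j$ at rate $k$ contributes $k(\rho_{ii}B_j-\mu B_i)$ to $\dot\mu$. Dephasing contributes $\gamma_{ph}(\sum_i\rho_{ii}B_i-\mu)\le0$.

Split $\gamma_{21}$ into $\gamma_{31}$ and the excess $\gamma_{21}-\gamma_{31}$. The excess contributes at most $-(\gamma_{21}-\gamma_{31})w\mu B_2$ to the left side of (S9). The decay $3\to2$ contributes at most $\gamma_{32}w\mu B_2$. The sum of the two is nonpositive. With $B=B_1$ and $B_3\le1-B$, we are left with

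$$r+w\dot\mu\le gx-\gamma_{31}(1-x)+wg[x(1-B)-\mu B]+w\gamma_{31}[(1-x)B-\mu(1-B)].$$

The right side increases with $x$. Moreover, $x\le\mu B+(1-\mu)(1-B)=(1+bd)/2$, where $b=2B-1$. Substitution gives

$$r+w\dot\mu\le\frac{g_-}2+\frac b2\,(g_+d-wg_-)-\frac{wg_+d}4\,(1+b^2).$$

If $w<1$, the middle term vanishes and the last is nonpositive. If $w=1$, then $g_+d\ge g_-$, and the last two terms sum to

$$-\tfrac12bg_--\tfrac14g_+d\,(1-b)^2\le-\tfrac14g_-(1+b^2)<0.$$

This proves (S9).

### V. Lowest threshold for an arbitrary drive

Let $h(t)$ be arbitrary, let $\gamma_n\ge\gamma_{ph}$, and suppose that a weak seed fails to decay exponentially at some $g\le g_*$. We show that

$$g\ge[1-O(\theta^{1/8})]\,g_*.$$

The condition on $\gamma_n$ holds in the regime of Eq. (8). All implied constants are absolute. We take $x(0)>0$ and $\theta$ small, and set $\delta=\theta^{1/4}\le1/2$.

*Zero-field estimates.* Let $p_+\ge p_-$ be the eigenvalues of $P$, with eigenvectors $\psi_\pm$ and weights $C_\pm=|e^\dagger\psi_\pm|^2$. Define

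$$\xi=y+z,\qquad q=\frac{|\rho_{32}|^2}{1-p_+},\qquad m=\min\Big(p_-,\frac{\gamma_{32}}{\gamma_{21}}\Big)\le\min(y,\theta).$$

We have $\pm\psi_\pm^\dagger P_{\rm o}\psi_\pm\ge2|\rho_{32}|^2$. Equation (S2) then gives, almost everywhere,

$$\dot p_+\le gx-2\gamma_{ph}|\rho_{32}|^2,\qquad \dot p_-\ge\gamma_{32}zC_--\gamma_{21}p_-.$$

The functions $\ln x$ and $\ln(1-p_+)$ are bounded above. Averaging their derivatives, and using $x\le1-p_+$ and $|\dot x|\le2gx+\dot x$, we obtain

$$\langle y\rangle\le\langle y/x\rangle\le g/\gamma_{21},\qquad\langle q\rangle\le g/2\gamma_{ph},\qquad\langle|\dot x|\rangle\le2g.\tag{S10}$$

Since $zC_+\le p_+C_+\le y$, we have $zC_-\ge\xi-2y$. Hence $\dot m+\gamma_{21}m\ge\gamma_{32}(\xi-2y)$. Combining this with $\dot\xi=r$ gives

$$\gamma_{21}(y-m)\le g-(g+\gamma_3)\xi+2\gamma_3y-\frac{d}{dt}(\xi-m).\tag{S11}$$

*A norm that the drive cannot change.* Set $n=2\xi-1$, $\sigma=\max(|n|,\delta)$, $\beta=(\sigma-x)/\xi$ and $S=x+\beta P$. Explicitly, $\beta$ equals $-1$ for $n\le-\delta$, $1-(1-\delta)/\xi$ for $|n|\le\delta$, and $3-2/\xi$ for $n\ge\delta$. Thus $|\beta|\le1$ and $|\dot\beta|\le8|\dot x|$.

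As $p$ runs from $0$ to $\xi$, $x+\beta p$ runs linearly from $x$ to $\sigma$, while $x+p$ runs from $x$ to $1$. Therefore $\delta(x+P)\le S\le1$. Define

$$V=\frac{|E|^2}{\gamma_n\Lambda}+v^\dagger S^{-1}v,\qquad f=S^{-1}v.$$

The terms containing $h$ cancel in $\dot V$, leaving

$$\dot V=-2|E|^2/\Lambda+2(1+\beta)\,\mathrm{Re}(E^*e^\dagger Pf)-f^\dagger Qf,$$

$$Q=(2\gamma_{ph}+g)S+xD+\dot x+\dot\beta P+\beta\,\mathrm{diag}(\gamma_{32}z,\,gx)-\beta\gamma_{ph}P_{\rm o}.$$

To bound $Q$, let $\varrho=|\rho_{32}|/\sqrt{(x+y)(x+z)}$. Both factors under the root are at least $1-p_+$, and one is at least $1/2$, so $\varrho\le\sqrt{2q}$. From $P_{\rm o}\le\varrho\,(x+P-P_{\rm o})$ we get $P_{\rm o}\le\varrho\,(x+P)$, which handles $\beta\ge0$.

If $\beta<0$, then $x>1/3$, so $z\le2x$ and $\beta P_{\rm o}\le3\sqrt q\,x$. Using $\dot x\ge-gx$, we obtain in both cases

$$Q\ge2(\gamma_{ph}-\chi)S,\qquad\chi=\big(g+\gamma_{32}+4|\dot x|+\tfrac32\gamma_{ph}\sqrt q\big)/\delta.$$

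By (S10), $\langle\chi\rangle=O(\delta)\gamma_{ph}$.

Now define $G=\tfrac14(1+\beta)^2\,e^\dagger PS^{-1}Pe$. By the Cauchy–Schwarz inequality, the cross term in $\dot V$ is at most $4|E|\sqrt{G\,v^\dagger S^{-1}v}$. Hence

$$\dot V\le2[\chi+\lambda_0(G)]\,V,$$

where $\lambda_0$ is the larger root of $(\lambda_0+\gamma_n)(\lambda_0+\gamma_{ph})=\gamma_n\Lambda G$. This root is concave and increasing in $G$. Failure to decay therefore requires $\lambda_0(\langle G\rangle)\ge-\langle\chi\rangle$, which gives

$$\gamma_{21}\langle G\rangle\ge[1-O(\delta)]\,\varepsilon.\tag{S12}$$

*The available gain.* Let $F(\xi)=(\sigma+n)^2/4\sigma\xi$. This function vanishes for $n\le-\delta$ and satisfies $|F'|\le8$ and $0\le F-n_+/\xi\le\delta$. Expanding $G$ in the eigenbasis of $P$ gives

$$G=F\sum_\pm C_\pm p_\pm\Big(1-\frac{xp_\mp}{xp_\mp+\sigma p_\pm}\Big).$$

Wherever $F\ne0$, we have $p_+\ge1/8$ and $C_+\le8y$. Keeping only the subtraction in the lower-sign term,

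$$G\le F\Big(y-C_-\frac{mx}{x+8m}\Big)\le F\,(y-m)+16\,\theta\,\frac yx.$$

Multiply (S11) by $F$ and average. We have $\langle F\dot\xi\rangle=0$, and integration by parts gives $|\langle F\dot m\rangle|=|\langle m\dot F\rangle|\le16\theta g$. With (S6) and (S10), it follows that $\gamma_{21}\langle G\rangle\le\Phi(g)+O(\delta)g$. Comparison with (S12) yields

$$\Phi(g)\ge\varepsilon',\qquad\varepsilon'=\varepsilon-O(\delta)g_*.\tag{S13}$$

*Conclusion.* If $\varepsilon'>0$, then $g$ is at least the value of Eq. (7) at $\varepsilon'$. That value differs from $g_*$ by $O(\sqrt\delta)g_*$.

If $\varepsilon'\le0$, then $\varepsilon=O(\delta)g_*$ and $g_*=\gamma_3+O(\sqrt\delta)g_*$. Since $\gamma_{21}\ge2\gamma_3$, Eq. (S11) gives

$$\frac d{dt}(\xi-m)\le g+2\gamma_3\theta-(g+\gamma_3)(\xi-m).$$

Hence $\limsup\xi\le g/(g+\gamma_3)+3\theta$. If this were less than $(1-\delta)/2$, then $G$ would eventually vanish, contradicting (S12). Therefore $g\ge[1-O(\delta)]\gamma_3$.

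In both cases $g\ge[1-O(\theta^{1/8})]g_*$. Together with Sec. II, this proves Eq. (8).
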